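\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[body={15cm,23.1cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}^{s\times d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\nabla}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}

\begin{document}
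\title[Homogenization of polyconvex materials]
{Homogenization of polyconvex materials:\\ only quasiconvexity survives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.}
We determine how much of polyconvexity can be lost in periodic homogenization, in all dimensions
$d,s\geq2$ and for all growth exponents $p\geq2$. A non-empty compact set of matrices is the zero-energy
set of a composite of polyconvex materials if and only if it is quasiconvex. Two phases, one of them convex,
in one fixed geometry are always enough. The homogenized integrands of rank-one laminates of two polyconvex
phases are dense among the non-negative quasiconvex functions with $p$-growth. Finally, every strongly
quasiconvex $C^2$ function with bounded second derivatives is realized exactly by a rank-one laminate of
finitely many polyconvex phases.

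\vspace{8pt}
\noindent{\bf Keywords:} composite materials, inverse homogenization, quasiconvex sets, polyconvexity,
rank-one laminates, rigidity

\vspace{4pt}
\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 49J45, 74Q05, 74Q15
\end{minipage}
\end{center}

\bigskip
\tableofcontents

%=====================================================================
\section{Introduction}

\noindent
A periodic composite with $n$ phases is specified by a measurable partition $\{P_k\}_{k=1,\ldots,n}$ of the
cell $\square:=[0,1)^d$ and by continuous energy densities $\W_k$ on the space $\M$ of real $s\times d$
matrices. We always write
\[
\W(y,\Lambda):=\sum_{k=1}^n\chi_{P_k}(y)\,\W_k(\Lambda),
\]
and we say that $\W_k$ has \emph{standard growth of order $p$} if, for some $c_1,c_2,c_3>0$,
\[
c_1|\Lambda|^p-c_2\leq\W_k(\Lambda)\leq c_3(1+|\Lambda|^p)\quad\text{for all }\Lambda\in\M.
\]
The macroscopic energy density of the composite is the \emph{homogenized integrand}
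\begin{equation}\label{hom}
\W_{hom}(A):=\inf\Bigl\{\fint_{(0,N)^d}\W\bigl(\langle y\rangle,A+\g\phi(y)\bigr)dy\;:\;
N\in\mathbb N^+,\ \phi\text{ Lipschitz and $N\Z^d$-periodic}\Bigr\},
\end{equation}
where $\langle y\rangle\in\square$ is the fractional part of $y$. Under standard growth $\W_{hom}$ is
quasiconvex, and it is convex if all the phases are convex. On the other hand, Braides \cite{Br94} and
Barchiesi \cite{Bar07} found polyconvex phases for which $\W_{hom}$ is not polyconvex.

\vspace{5pt}
\noindent\textbf{Question}: Which energies, and which sets of zero-energy deformations, can be obtained by
mixing polyconvex materials? Do they obey any restriction besides quasiconvexity?

\vspace{5pt}
For sets we use the following notion from \cite{Bar07}. Here $\Om\subseteq\R^d$ is a bounded Lipschitz domain.

\begin{defi}\label{def hom set}
Let $\A_1,\ldots,\A_n\subseteq\M$ be non-empty and compact, and put
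$\D(y,\Lambda):=\sum_k\chi_{P_k}(y)\dist(\Lambda,\A_k)$. A matrix $A$ belongs to the \emph{homogenized set}
$\A_{hom}$ related to $\{(\A_k,P_k)\}_k$ if, whenever $\e_h\to0^+$, one can find $u_h\rightharpoonup Ax$
weakly* in $W^{1,\infty}(\Om,\R^s)$ with $\D(\langle x/\e_h\rangle,\g u_h(x))\to0$ in measure.
\end{defi}

Throughout the paper $d,s\geq2$. Our first result answers the question for sets completely.

\begin{teo}\label{sets}
\textnormal{(Characterization of homogenized sets)}.
There is a partition $\{P_1,P_2\}$ of $\square$ into two polyhedral sets, depending only on $d$ and $s$, such
that for every non-empty compact set $\K\subseteq\M$ the following conditions are equivalent:
\begin{itemize}
\item[i)] $\K$ is quasiconvex;
\item[ii)] $\K$ is the homogenized set related to some finite family of compact sets and some measurable
partition of $\square$;
\item[iii)] $\K$ is the homogenized set related to $\{(\A_k,P_k)\}_{k=1,2}$, for some compact polyconvex set
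$\A_1$ and some closed ball $\A_2$;
\item[iv)] for every $p\geq2$ there are a polyconvex function $\W_1\geq0$ and a convex function $\W_2\geq0$,
with standard growth of order $p$, such that the composite $\{(\W_k,P_k)\}_{k=1,2}$ satisfies
$\W_{hom}^{-1}(0)=\K$.
\end{itemize}
\end{teo}

The second result answers the question for energies up to an arbitrarily small error, and it uses the
simplest possible geometry.

\begin{teo}\label{density}
\textnormal{(Density of two-phase laminates)}.
Let $P_1:=\{y\in\square:y_1<\frac12\}$ and $P_2:=\square\setminus P_1$. Let $p\geq2$ and let
$\V:\M\to[0,+\infty)$ be quasiconvex, with $\V(\Lambda)\leq C(1+|\Lambda|^p)$. For all $R,\eta>0$ there are
polyconvex functions $\W_1,\W_2\geq0$, with standard growth of order $p$, such that
\[
\W_{hom}(A)\geq\V(A)\ \text{ for all }A,\qquad \W_{hom}(A)\leq\V(A)+\eta\ \text{ for }|A|\leq R.
\]
\end{teo}

The third result removes the error for regular energies, at the price of more layers. For $d=s=2$ it uses
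three phases.

\begin{teo}\label{exact}
\textnormal{(Exact realization by laminates)}.
Let $n:=3(d-1)(s-1)$. There is a partition $\{P_k\}_{k=1,\ldots,n}$ of $\square$, each $P_k$ being a finite
union of layers orthogonal to $e_1$, with the following property. Let $\V\in C^2(\M)$ have bounded second
derivatives, and let $\V-\kappa|\cdot|^2$ be quasiconvex for some $\kappa>0$. Then:
\begin{itemize}
\item[i)] there are polyconvex functions $\W_k\in C^2(\M)$ with bounded second derivatives such that the
function \eqref{hom} equals $\V$ on the whole of $\M$; if $\V$ is a quadratic form, so is each $\W_k$;
\item[ii)] for all $p\geq2$ and $R>0$ there are polyconvex functions $\W_k:\M\to\R$, with standard growth of
order $p$, such that $\W_{hom}(A)=\V(A)$ for $|A|\leq R$.
\end{itemize}
\end{teo}

The closest earlier result is \cite[Theorem 1.3]{Bar07}. For $d=s=2$ it gives two polyconvex sets of three
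matrices whose laminate has a non-polyconvex homogenized set, and hence a non-polyconvex $\W_{hom}$ for each
$p\geq2$. It is also observed there that one phase can be taken convex. The older example of \cite{Br94} rests
instead on a contrast between the growth exponents of the phases. Theorem \ref{sets} replaces these examples by a
characterization, and Theorem \ref{density} shows that the very geometry of \cite{Bar07} produces, in the
limit, every non-negative quasiconvex energy with $p$-growth.

Zero-level sets of effective energies were studied further by Babadjian and Barchiesi \cite{BB09}, for
prescribed phases and varying geometry, and Barchiesi and Gloria \cite{BG10} showed that $\W_{hom}$ can differ
from the quasiconvexification of the one-cell formula. Recently Braides, Kristensen and Scalabrino
\cite{BKS26} obtained a family of quasiconvex, non-polyconvex densities with $p<2$ from an oscillating
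constraint in the target. As far as we know, the class of sets or energies attainable from polyconvex phases had
not been identified. Realization theorems in a similar spirit are known in other settings: see Camar-Eddine and
Seppecher \cite{CS03} for high-contrast linear elasticity, and Milton \cite{Mil13} for unimode structures of
rigid bars and pivots.

\vspace{4pt}
We now describe the constructions. From \cite{Bar07} we take the idea of laminating two sets whose differences
have determinants of opposite signs. The rigidity of such sets goes back to \v Sver\'ak \cite{Sv93}. The new
observation behind Theorem \ref{density} is that a generic finite set is the average of two such sets,
obtained from it by opposite shears of $\M$. In Theorem \ref{exact} similar shears are applied to $\V$ itself,
and the main task is to make the laminate stable at all wavelengths. The softening of a laminate by null
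Lagrangians that vary from layer to layer is familiar from the loss of ellipticity in linear elasticity
\cite{Gu99,BF15}. For Theorem \ref{sets} we use a periodic network of bars joined at points, as in
\cite{Mil13}. Our bars are not rigid: each has a Cantor set of states, which parametrizes $\K$. The Cantor set
contains no arithmetic progression, and this forces the three sides of each triangle of the network into the
same state. A single material serves for all the bars, because the direction of a bar selects the part of $\A_1$
that it can use.

\vspace{4pt}
Section 2 contains the notation and the two homogenization theorems that we quote. Section 3 gives two lemmas
on polyconvex sets. Theorems \ref{sets}, \ref{density} and \ref{exact} are proved in Sections 4, 5 and 6, which
are independent of each other.

%=====================================================================
\section{Gamma-convergence}

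\noindent
We use the following notation:
\begin{itemize}
\item $e_1,e_2,\ldots$ is the canonical basis of $\R^d$ or $\R^s$, and $\ii$ is the imaginary unit;
\item $|\cdot|$ is the Euclidean norm of a vector or matrix, or the Lebesgue measure of a set;
\item $\fint$ is the mean value, and $S^{co}$ is the convex hull of a set $S$;
\item $\Delta(\Lambda):=\Lambda_{11}\Lambda_{22}-\Lambda_{12}\Lambda_{21}$ is the upper left minor of $\Lambda\in\M$.
\end{itemize}

A continuous $f:\M\to\R$ is \emph{quasiconvex} if $\fint_{(0,N)^d}f(A+\g\phi)\,dy\geq f(A)$ for all $A$, all $N$
and all Lipschitz $N\Z^d$-periodic $\phi$. Such an $f$ is convex along rank-one lines, and $\int f(\g u)\,dx$ is
sequentially weakly* lower semicontinuous on $W^{1,\infty}$ (see \cite{Dac08}). A compact set $\K$ is
\emph{quasiconvex} if it contains every $A$ such that $f(A)\leq\max_\K f$ for all quasiconvex $f$.

The first theorem is due to Braides and M\"uller (see \cite[Chapter 14]{BD98} and \cite{Mu87}).

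\begin{teo}\label{BM}
Let $p>1$ and let $\W_1,\ldots,\W_n$ be continuous with standard growth of order $p$. As $\e\to0^+$, the
functionals $\int_\Om\W(\langle x/\e\rangle,\g u)\,dx$ on $W^{1,p}(\Om,\R^s)$ $\Gamma$-converge in the $L^p$
topology to $\int_\Om\W_{hom}(\g u)\,dx$. The function $\W_{hom}$ is quasiconvex.
\end{teo}

The formula for $\W_{hom}$ is usually written with periodic test functions in $W^{1,p}$. By density, Lipschitz
or smooth ones give the same value as soon as $|\W_k(\Lambda)|\leq C(1+|\Lambda|^p)$.

\begin{teo}\label{zero}
\textnormal{(\cite[Theorem 1.2]{Bar07})}.
Suppose in addition that each $\W_k$ is non-negative and that $\A_k:=\W_k^{-1}(0)$ is non-empty. Then
$\W_{hom}^{-1}(0)$ is the homogenized set related to $\{(\A_k,P_k)\}_k$.
\end{teo}

%=====================================================================
\section{Polyconvexity}

\noindent
A function on $\M$ is \emph{polyconvex} if it is a convex function of the vector of all minors. A subset of $\M$
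is \emph{polyconvex} if it is the preimage of a convex set under the map sending a matrix to this vector. Sums
and maxima of finitely many polyconvex functions are polyconvex.

\begin{defi}
A non-empty compact set $\A\subseteq\M$ is \emph{elliptic} if there is $c>0$ such that, for one fixed choice of
the sign,
\[
\pm\Delta(X-Y)\geq c\,|X-Y|^2\quad\text{for all }X,Y\in\A.
\]
\end{defi}

The next two lemmas are variants of arguments in \cite{Sv93} and \cite[Sections 4 and 5]{Bar07}. We prove them
for the sign $+$. In the other case one replaces $\Delta$ by $-\Delta$.

\begin{lem}\label{poly}
Let $\A$ be elliptic and let $p\geq2$.
\begin{itemize}
\item[i)] The set $\A$ is polyconvex, and $\A=D^{-1}(0)$ for some polyconvex function $D\geq0$ with standard
growth of order $p$.
\item[ii)] If $\A$ is finite, every $g:\A\to[0,+\infty)$ has a polyconvex extension $f$ to $\M$ with
$0\leq f(\Lambda)\leq C(1+|\Lambda|^2)$.
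\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak C$ be the compact convex set $\{(X,\Delta(X)):X\in\A\}^{co}$. If $(\Lambda,\Delta(\Lambda))$ is a
convex combination $\sum_it_i(X_i,\Delta(X_i))$ with $t_i>0$ and $X_i\in\A$, then, $\Delta$ being a quadratic form,
\[
\sum_{i,j}t_it_j\Delta(X_i-X_j)=2\sum_it_i\Delta(X_i)-2\Delta(\Lambda)=0.
\]
Hence all the $X_i$ coincide. Thus $\A=\{\Lambda:(\Lambda,\Delta(\Lambda))\in\mathfrak C\}$, and (i) holds with
\[
D(\Lambda):=\dist\bigl((\Lambda,\Delta(\Lambda)),\mathfrak C\bigr)+\dist^p(\Lambda,\A^{co}).
\]
For (ii) take $f(\Lambda):=\max_{X\in\A}\bigl[g(X)-M\Delta(\Lambda-X)\bigr]^+$ with $M$ large. This function is
polyconvex because $\Delta(\Lambda-X)$ is an affine function of $(\Lambda,\Delta(\Lambda))$.
\end{proof}

\begin{lem}\label{rigid}
Let $\A$ be elliptic and totally disconnected, and let $U\subseteq\R^d$ be bounded, open and convex. If
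$u_h\in W^{1,2}(U,\R^s)$ and $\dist(\g u_h,\A)\to0$ in $L^2(U)$, then a subsequence of $\g u_h$ converges in
$L^2(U)$ to a constant matrix belonging to $\A$.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(U)$ and $v$ of class $W^{1,2}$ near the support of $\varphi$, an integration by parts
gives
\begin{equation}\label{cacc}
\Bigl|\int\varphi^2\Delta(\g v)\,dx\Bigr|\leq C\,\|\varphi\g v\|_{L^2}\,\|v\otimes\g\varphi\|_{L^2}.
\end{equation}
Write $\g u_h=X_h+Y_h$, where $X_h$ is measurable with values in $\A$ and $Y_h\to0$ in $L^2$. Subtracting
constants and passing to a subsequence, we have $u_h\to u$ weakly in $W^{1,2}$ and strongly in $L^2$. By
ellipticity and \eqref{cacc},
\[
c\int\varphi^2|X_h-X_l|^2dx\leq\int\varphi^2\Delta(\g u_h-\g u_l)\,dx+o(1)\to0\quad\text{as }h,l\to\infty.
\]
The $X_h$ are uniformly bounded, so $\g u_h\to\g u$ in $L^2(U)$ and $\g u\in\A$ a.e.

Now apply ellipticity and \eqref{cacc} to $v:=u(\cdot+z)-u$ with $z$ small. We get
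$\|\varphi\g v\|_{L^2}\leq C_\varphi|z|$, so that $\g u\in W^{1,2}_{loc}(U)$. On almost every line parallel to a
coordinate axis, a suitable representative of $\g u$ is therefore locally absolutely continuous with values in
$\A$. It is then constant on that line, because $\A$ is totally disconnected. Hence $\g^2u=0$.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{sets}}

\noindent
We first solve a discrete version of the problem. Fix a non-empty compact set $\K$ contained in the closed unit
ball of $\M$, and consider the Cantor set
\[
\Ca:=\Bigl\{\sum_{r\geq1}\epsilon_r4^{-r}:\epsilon_r\in\{0,1\}\Bigr\}.
\]
Every non-empty compact metric space is a continuous image of $\Ca$, so there is a continuous surjection
$\gamma:\Ca\to\K$. Moreover,
\begin{equation}\label{noAP}
\tau,\tau',\tau''\in\Ca\ \text{ and }\ \tau+\tau'=2\tau''\quad\Longrightarrow\quad\tau=\tau'=\tau''.
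\end{equation}
Indeed, a first index $r$ with $\epsilon_r+\epsilon_r'\neq2\epsilon_r''$ would contribute at least $4^{-r}$ in
absolute value to $\tau+\tau'-2\tau''$, while all the later ones contribute at most $\frac23\,4^{-r}$.

Put $\ell:=3s$. A cube $m+[0,1]^d$, $m\in\Z^d$, is called \emph{active} if at most one coordinate of $m$ is not
a multiple of $\ell$. The vertices of active cubes are the \emph{nodes}. A \emph{triangle} is a triple
$\{m,m+e_j,m+e_j+e_k\}$, $j\neq k$, contained in an active cube. A \emph{bar} is a side $b=(m,m')$ of a
triangle, oriented so that $m'-m\in\{0,1\}^d$. We write $b\sim b'$ if two bars differ by a translation in
$\ell\Z^d$. There are finitely many equivalence classes.

Let $\col(m)\in\{0,1,2\}$ be the residue of $m_1+\cdots+m_d$ modulo $3$. This colouring is $\ell\Z^d$-periodic,
and the vertices of each triangle have three different colours. Consider the basis of $\R^s$ given by $f_1:=e_1$
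and $f_i:=e_1+e_i$ for $i\geq2$, and write $\gamma(\tau)e_j=\sum_i\gamma_{ij}(\tau)f_i$. For a node $m$ and
$\tau\in\Ca$ define
\[
U_m(\tau):=\col(m)\,\tau\,e_2+\sum_{i=1}^s\sum_{j=1}^d\Bigl\lceil\frac{m_j-i}{\ell}\Bigr\rceil\gamma_{ij}(\tau)f_i,
\]
and for a bar $b=(m,m')$ put $\delta_b(\tau):=U_{m'}(\tau)-U_m(\tau)$. Then
\begin{equation}\label{period}
U_{m+\ell z}(\tau)=U_m(\tau)+\gamma(\tau)z\quad\text{for all }z\in\Z^d,
\end{equation}
so $\delta_b$ depends only on the class of $b$. It is bounded by a constant depending only on $d$ and $s$.

The integer $\lceil(r-i)/\ell\rceil$ changes from $r$ to $r+1$ only if $r\equiv i$ modulo $\ell$, and
$1\leq i\leq s<\ell$. Hence at most one term of the double sum varies on the vertices of an active cube. In other
words, for each active cube there is an index $i$ such that
\begin{equation}\label{plane}
\delta_b(\tau)\in\bigl(\col(m')-\col(m)\bigr)\tau\,e_2+\R f_i
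\quad\text{for all bars $b=(m,m')$ of the cube and all $\tau$.}
\end{equation}
Since $e_2$ and $f_i$ are linearly independent, each $\delta_b$ is injective.

\begin{lem}\label{discrete}
Let vectors $V_m\in\R^s$ be assigned to the nodes so that $V_{m'}-V_m\in\delta_b(\Ca)$ for every bar $b=(m,m')$.
Then there is $\tau\in\Ca$ such that $V_{\ell z}-V_0=\gamma(\tau)z$ for all $z\in\Z^d$.
\end{lem}

\begin{proof}
For each bar write $V_{m'}-V_m=\delta_b(\tau_b)$. Take a triangle, name its vertices $m^0,m^1,m^2$ according to
their colours, and let $\tau_{01},\tau_{12},\tau_{02}$ be the parameters of its sides. By \eqref{plane}, modulo
$\R f_i$ we have
\[
V_{m^1}-V_{m^0}\equiv\tau_{01}e_2,\qquad V_{m^2}-V_{m^1}\equiv\tau_{12}e_2,\qquad
V_{m^2}-V_{m^0}\equiv2\tau_{02}e_2.
\]
So $\tau_{01}+\tau_{12}=2\tau_{02}$, and the three parameters coincide by \eqref{noAP}.

The two triangles in a two-dimensional face of an active cube share a bar, and two edges of a cube with a common
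vertex lie in a common two-dimensional face. Thus $\tau_b$ is constant on each active cube. Any two active cubes
are joined by a chain of active cubes in which consecutive ones share an edge. Therefore $\tau_b$ has the same
value $\tau$ for all bars. Then $V_m-U_m(\tau)$ does not depend on $m$, and we conclude by \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
The implication (iii)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) holds because $\W_{hom}$ is
non-negative and quasiconvex. For the same reason, (ii)$\Rightarrow$(i) follows from Theorem \ref{zero} applied to
$\W_k:=\dist^2(\cdot,\A_k)$.

Assume (i). We shall prove (iii) with an elliptic set $\A_1$. Then (iv) follows from Lemma \ref{poly}(i) and
Theorem \ref{zero}, with $\W_2:=\dist^p(\cdot,\A_2)$. Multiplying $\A_1$ and $\A_2$ by a positive number
multiplies $\A_{hom}$ by the same number. So we may assume that $\K$ lies in the unit ball and use the notation
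above. The points $x_m$ and the numbers $\theta$, $R$, $t$ chosen below, in this order, depend only on $d$ and $s$.

\vspace{5pt}
\noindent\textbf{Step 1}. We place the network in $\R^d$. For $x$ in $\R^d$ or $\R^s$, let $\pi x\in\CC$ be the
complex number whose real and imaginary parts are the first two coordinates of $x$. To each node $m$ we assign a
point $x_m\in\R^d$ close to $m/\ell$, with $x_{m+\ell z}=x_m+z$ for $z\in\Z^d$. For $b=(m,m')$ put
\[
v_b:=x_{m'}-x_m,\qquad\zeta_b:=\pi v_b,\qquad\bar x_b:=\tfrac12(x_m+x_{m'}).
\]
We require that:
\begin{itemize}
\item[a)] the segments $[x_m,x_{m'}]$ of two different bars meet at most at a common end;
\item[b)] if $b\not\sim b'$, then $\zeta_b$ and $\zeta_{b'}$ are linearly independent over $\R$.
\end{itemize}
Property (a) holds for $x_m=m/\ell$, since the bars are edges of the standard (Kuhn) triangulation of the cubic
grid. It persists under small periodic perturbations. If $b\not\sim b'$, then, since $\ell\geq3$, the two bars have
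different unordered pairs of ends in $\Z^d/\ell\Z^d$. So one end of $b$ can be moved without moving its other end
or the ends of $b'$, and $\mathrm{Im}(\overline{\zeta_b}\,\zeta_{b'})$ is a non-zero polynomial in the
perturbation. Hence (b) holds for a generic perturbation. After a translation, $x_0=0$ and so $x_{\ell z}=z$.

For $\theta>0$ consider the polytopes
\[
S_b:=\Bigl(\{x_m,x_{m'}\}\cup\bigl(\bar x_b+[-\theta,\theta]^d\bigr)\Bigr)^{co}.
\]
The set $S_b$ lies within distance $O(\theta)$ of its segment. Seen from either end, it lies in a cone of aperture
$O(\theta)$ around the segment. By (a) and periodicity we can fix $\theta$ and $C_0$ so that the ends of each
segment lie on $\partial S_b$ and, for $b\neq b'$, $x\in S_b$ and $y\in S_{b'}$,
\begin{equation}\label{sep}
\begin{aligned}
|x-x_m|+|y-x_m|&\leq C_0|x-y|&&\text{if $b$ and $b'$ share the node $m$,}\\
1&\leq C_0|x-y|&&\text{if they share no node.}
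\end{aligned}
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2}. We define $\A_2$. Write $w\in\R^s$ as $(\pi w,w'')\in\CC\times\R^{s-2}$, and define
$L_b[w]\in\M$ by
\[
L_b[w]\,x:=\Bigl(\pi w\,\frac{\pi x}{\zeta_b},\;w''\,\mathrm{Re}\frac{\pi x}{\zeta_b}\Bigr).
\]
This matrix is linear in $w$, and
\begin{equation}\label{L}
L_b[w]\,v_b=w,\qquad\Delta(L_b[w])=|\pi w|^2/|\zeta_b|^2.
\end{equation}
For $\tau\in\Ca$, $b=(m,m')$ and $x\in S_b$ set
\[
\bar u_\tau(x):=U_m(\tau)+L_b[\delta_b(\tau)](x-x_m).
\]
This affine map takes the values $U_m(\tau)$ and $U_{m'}(\tau)$ at the two ends, so $\bar u_\tau$ is well defined
on $\bigcup_bS_b$. By \eqref{period}, the map $\bar u_\tau(x)-\gamma(\tau)x$ is $\Z^d$-periodic. It is bounded, and
Lipschitz on each $S_b$, uniformly in $\tau$ and $\K$. By \eqref{sep} it is uniformly Lipschitz on
$\bigcup_bS_b$. We extend its components to $\R^d$ by McShane's formula, which preserves periodicity. This defines
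$\bar u_\tau$ on $\R^d$, and there is $R$, independent of $\tau$ and $\K$, such that $|\g\bar u_\tau|\leq R-2$ a.e.
We put
\[
\A_2:=\{\Lambda\in\M:|\Lambda|\leq R\}.
\]

\vspace{5pt}
\noindent\textbf{Step 3}. We define $\A_1$ and the partition. Put $\omega_b:=\overline{\zeta_b}/\zeta_b$. By (b),
$\omega_b\neq\omega_{b'}$ if $b\not\sim b'$. Define $N_b\in\M$ by
\[
N_b\,x:=\bigl(\overline{\pi x}-\omega_b\,\pi x,\;0\bigr)
=\Bigl(-2\ii\,\overline{\zeta_b}\;\mathrm{Im}\frac{\pi x}{\zeta_b},\;0\Bigr).
\]
Thus $N_b=a_b\otimes\nu_b$, where $|a_b|=2$, $|\nu_b|=1$ and $\nu_b\cdot v_b=0$. For $b\not\sim b'$,
\begin{equation}\label{N}
N_{b'}v_b=\bigl((\omega_b-\omega_{b'})\zeta_b,\,0\bigr)\neq0,\qquad
\Delta(N_b-N_{b'})=|\omega_b-\omega_{b'}|^2>0.
\end{equation}
For $t\geq1$ let
\[
\Lambda_b(\tau):=tN_b+L_b[\delta_b(\tau)],\qquad\A_1:=\{\Lambda_b(\tau):b\text{ is a bar},\ \tau\in\Ca\}.
\]
The matrices $L_b[\delta_b(\tau)]$ are bounded independently of $\K$. By \eqref{N} we can fix $t$ so large that,
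for all $b\not\sim b'$ and $\tau,\tau'\in\Ca$,
\begin{equation}\label{t}
\Delta\bigl(\Lambda_b(\tau)-\Lambda_{b'}(\tau')\bigr)\geq1,\qquad
|\Lambda_{b'}(\tau)v_b|>R(|v_b|+\theta),\qquad t\theta>|v_b|+\theta.
\end{equation}
Then $\A_1$ is a finite disjoint union of homeomorphic copies of $\Ca$, so it is compact and totally disconnected.
It is also elliptic. For inequivalent bars this follows from the first inequality in \eqref{t} and the boundedness
of $\A_1$. For a single bar, \eqref{plane} gives $\Lambda_b(\tau)-\Lambda_b(\tau')=L_b[w]$ with
$w\in\mathrm{span}\{e_2,f_i\}$. The map $\pi$ is injective on this plane, so \eqref{L} yields
$\Delta(L_b[w])\geq c|L_b[w]|^2$.

Let $\varrho_b(x):=\dist(x,\R^d\setminus S_b)$ and
\[
T_b:=\{x\in\R^d:t\,|\nu_b\cdot(x-\bar x_b)|<\varrho_b(x)\},\qquad
P_1:=\square\cap\bigcup_bT_b,\qquad P_2:=\square\setminus P_1.
\]
On $S_b$ the function $\varrho_b$ is a minimum of finitely many affine functions. So $T_b$ is the interior of a
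convex polytope contained in $S_b$. It contains the open segment $(x_m,x_{m'})$.

\vspace{5pt}
\noindent\textbf{Step 4}. We prove that $\K\subseteq\A_{hom}$. The Lipschitz map
\[
g_b(x):=a_b\max\bigl\{-\varrho_b(x),\min\{t\,\nu_b\cdot(x-\bar x_b),\varrho_b(x)\}\bigr\}
\]
vanishes outside $S_b$. Moreover $\g g_b=tN_b$ in $T_b$, and $|\g g_b|\leq2$ a.e.\ outside $T_b$. Hence
$u_\tau:=\bar u_\tau+\sum_bg_b$ satisfies $\g u_\tau=\Lambda_b(\tau)\in\A_1$ in each $T_b$, and
$\g u_\tau\in\A_2$ a.e.\ elsewhere. Since $u_\tau(x)-\gamma(\tau)x$ is periodic, the maps $\e_hu_\tau(x/\e_h)$ show
that $\gamma(\tau)\in\A_{hom}$.

\vspace{5pt}
\noindent\textbf{Step 5}. Let $w:\R^d\to\R^s$ be Lipschitz. Suppose that $\g w$ is a constant element of $\A_1$ on
each $T_b$, and that $|\g w|\leq R$ a.e.\ outside $\bigcup_bT_b$. We claim that, for some $\tau\in\Ca$,
\begin{equation}\label{liouville}
w(z)-w(0)=\gamma(\tau)z\quad\text{for all }z\in\Z^d.
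\end{equation}
Fix $b=(m,m')$ and consider the interior point $y:=\bar x_b+\frac\theta2\nu_b$ of $S_b$. For $0<\lambda\leq1$ the
point $x:=x_m+\lambda(y-x_m)$ is interior to $S_b$. By \eqref{t}, and since $x_m\in\partial S_b$,
\[
t\,|\nu_b\cdot(x-\bar x_b)|=\tfrac\lambda2\,t\theta>\tfrac\lambda2(|v_b|+\theta)\geq|x-x_m|\geq\varrho_b(x).
\]
The same holds with $m'$ in place of $m$. So the polygonal path from $x_m$ to $x_{m'}$ through $y$ lies, except for
its ends, in the open set $\mathrm{int}\,S_b\setminus\overline{T_b}$, where $w$ is locally $R$-Lipschitz. It follows
that
\[
|w(x_{m'})-w(x_m)|\leq R(|v_b|+\theta).
\]
If $\g w=\Lambda_{b'}(\tau')$ in $T_b$, then $w(x_{m'})-w(x_m)=\Lambda_{b'}(\tau')v_b$. By \eqref{t} this forces
$b'\sim b$, and then $w(x_{m'})-w(x_m)=\delta_b(\tau')$. Lemma \ref{discrete}, with $V_m:=w(x_m)$, now gives
\eqref{liouville}.

\vspace{5pt}
\noindent\textbf{Step 6}. We prove that $\A_{hom}\subseteq\K$. Let $A\in\A_{hom}$, take $\e_h$ and $u_h$ as in
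Definition \ref{def hom set}, and fix a ball $\Om'\Subset\Om$. Let $\hat u_h$ be the piecewise affine interpolation
of $u_h$ on the Kuhn triangulation with vertices $\e_h\Z^d$. For large $h$ it is defined on $\Om'$, and
$\hat u_h\rightharpoonup Ax$ weakly* in $W^{1,\infty}(\Om',\R^s)$.

The functions $\D(\langle x/\e_h\rangle,\g u_h(x))$ are uniformly bounded, so they tend to $0$ in $L^1(\Om)$. For
each $r\in\mathbb N^+$, their means over the balls $B(x,r\e_h)$ then tend to $0$ in $L^1(\Om')$, as functions of $x$.
Passing to a subsequence, we may assume that for a.e.\ $x\in\Om'$ these means tend to $0$ for every $r$. Fix such
a point $x$ at which all the $\hat u_h$ are differentiable, and set
\[
z_h:=x/\e_h-\langle x/\e_h\rangle\in\Z^d,\qquad w_h(y):=\frac{u_h(\e_hz_h+\e_hy)-u_h(\e_hz_h)}{\e_h}.
\]
The maps $w_h$ are equi-Lipschitz on balls exhausting $\R^d$, and $\D(\langle y\rangle,\g w_h(y))\to0$ in
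$L^1_{loc}(\R^d)$. Every subsequence has a further subsequence converging locally uniformly to some $w$. This limit
satisfies the assumptions of Step 5, by Lemma \ref{rigid} in each $T_b$ and by the convexity of $\A_2$ elsewhere.
Now $\g\hat u_h(x)$ is the gradient of the interpolation of $w_h$ on one of the simplices of $[0,1]^d$. By
\eqref{liouville}, along the last subsequence it converges to a point of $\K$.

We have shown that $\dist(\g\hat u_h,\K)\to0$ a.e.\ in $\Om'$. For every quasiconvex $f$, lower semicontinuity gives
\[
f(A)\leq\liminf_{h\to\infty}\fint_{\Om'}f(\g\hat u_h)\,dx\leq\max_\K f.
\]
Since $\K$ is quasiconvex, $A\in\K$.
\end{proof}

\begin{rem}
The hypotheses on the phases in Theorem \ref{sets} cannot be tightened in either of the obvious ways. With a single
polyconvex phase $\W_{hom}=\W_1$, and with convex phases only $\W_{hom}$ is convex. In both cases
$\W_{hom}^{-1}(0)$ is polyconvex.
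\end{rem}

%=====================================================================
\section{Proof of Theorem \ref{density}}

\noindent
We prescribe the energy on a fine lattice generated by rank-one matrices. Rank-one convexity then controls
$\W_{hom}$ between the lattice points.

\begin{proof}[Proof of Theorem \ref{density}]
It is enough to obtain the upper bound with $2\eta$ in place of $\eta$.

\vspace{5pt}
\noindent\textbf{Step 1}. We define the phases. Let $\vartheta$ be a transcendental real number. Choose a basis
$a_1,\ldots,a_s$ of $\R^s$ with $a_i\cdot e_1=\vartheta^i$, and a basis $\nu_1,\ldots,\nu_d$ of $\R^d$ with
$\nu_j\cdot e_2=\vartheta^{sj}$. The matrices $a_i\otimes\nu_j$ form a basis of $\M$, and their $(1,2)$ entries
$\vartheta^{i+sj}$ are linearly independent over $\mathbb Q$. So, for $\delta>0$, the map $A\mapsto A_{12}$ is
injective on the lattice generated by the matrices $\delta\,a_i\otimes\nu_j$.

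Consider the closed cells of this lattice that meet $\{|A|\leq R\}$. Fix $\delta$ so small that $\V$ oscillates by
at most $\eta$ on each of them, and let $\B$ be the finite set of their vertices. For $k=1,2$ and $t>0$ define the
invertible linear maps
\[
T_kA:=A+(-1)^k\,t\,A_{12}\,e_2\otimes e_1.
\]
They preserve the $(1,2)$ entry, and
\[
\tfrac12(T_1A+T_2A)=A,\qquad\Delta(T_kA)=\Delta(A)-(-1)^k\,t\,A_{12}^2.
\]
Apply the second identity to differences of elements of $\B$. It shows that we can fix $t$ so large that both sets
$\A_k:=T_k\B$ are elliptic. Let $D_k$ be given by Lemma \ref{poly}(i) for $\A_k$, and let $f_k$ be given by Lemma
\ref{poly}(ii), with
\[
f_k(T_kA)=\V(A)+\eta\quad\text{for }A\in\B.
\]
For $M\geq1$, the functions $\W_k:=f_k+MD_k$ are non-negative and polyconvex, with standard growth of order $p$.
We write $\W=f+MD$, where $f(y,\cdot):=f_k$ and $D(y,\cdot):=D_k$ for $y\in P_k$.

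\vspace{5pt}
\noindent\textbf{Step 2}. We prove the upper bound. For $A\in\B$, the field equal to $T_kA$ where
$\langle y\rangle\in P_k$ has the form $A+\g\phi$ with $\phi$ periodic. Hence $\W_{hom}\leq\V+\eta$ on $\B$, for every
$M$. The function $\W_{hom}$ is convex in each direction $a_i\otimes\nu_j$, so its maximum on a cell is attained at a
vertex. Therefore $\W_{hom}(A)\leq\V(A)+2\eta$ for $|A|\leq R$.

\vspace{5pt}
\noindent\textbf{Step 3}. We claim that, if $M$ is large enough, then
\begin{equation}\label{local}
\int_{z+\square}\W(\langle y\rangle,\g u)\,dy\geq\V\Bigl(\int_{z+\square}\g u\,dy\Bigr)
\quad\text{for all $z\in\R^d$ and all Lipschitz maps $u$.}
\end{equation}
Otherwise the inequality fails along some sequences $M_h\to\infty$, $z_h$ and $u_h$. By periodicity we may assume
that $z_h\to z$. Put $Q_h:=z_h+\square$ and $Q:=z+(0,1)^d$. By the growth of $\V$, Jensen's inequality and the
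coerciveness of the $D_k$,
\[
M_h\int_{Q_h}D(\langle y\rangle,\g u_h)\,dy\leq C\Bigl(1+\int_{Q_h}|\g u_h|^pdy\Bigr)
\leq C'\Bigl(1+\int_{Q_h}D(\langle y\rangle,\g u_h)\,dy\Bigr).
\]
So the integral of $D$ tends to $0$. For every $\sigma>0$ there is $C_\sigma$ such that
$\dist^p(\cdot,\A_k)\leq\sigma+C_\sigma D_k$. In the notation of Definition \ref{def hom set}, it follows that
\[
\int_{Q_h}\D(\langle y\rangle,\g u_h)^p\,dy\to0.
\]
In particular, the functions $\chi_{Q_h}|\g u_h|^p$ are equi-integrable.

The interfaces of the laminate cut $Q$ into two or three open slabs, and each phase occupies half of $Q$. Exhaust
each slab by compactly contained boxes and apply Lemma \ref{rigid}. A diagonal subsequence of $\g u_h$ converges in
$L^2_{loc}(Q)$ to a field $X$ which is constant on each slab, with value in the corresponding $\A_k$. The field $X$
is curl-free and depends only on $y_1$. Thus $\partial_1X_{12}=\partial_2X_{11}=0$, and $X_{12}$ is constant. Since
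the $(1,2)$ entry is injective on $\B$, there is a single $A\in\B$ such that $X=T_kA$ in phase $k$, for $k=1,2$. By
Vitali's theorem,
\[
\int_{Q_h}\g u_h\,dy\to A,\qquad\int_{Q_h}f(\langle y\rangle,\g u_h)\,dy\to\V(A)+\eta.
\]
As $\W\geq f$ and $\V$ is continuous, \eqref{local} holds for $M_h$, $z_h$, $u_h$ when $h$ is large. This
contradiction proves the claim.

\vspace{5pt}
\noindent\textbf{Step 4}. We prove the lower bound. Fix $M$ as in Step 3. Let $A\in\M$, let $\phi$ be Lipschitz and
$N\Z^d$-periodic, and put $\bar\phi(z):=\int_{z+\square}\phi\,dy$. Apply \eqref{local} to $u(y)=Ay+\phi(y)$ and
average in $z$. We obtain
\[
\fint_{(0,N)^d}\W(\langle y\rangle,A+\g\phi)\,dy\geq\fint_{(0,N)^d}\V(A+\g\bar\phi)\,dz\geq\V(A),
\]
by the quasiconvexity of $\V$. Hence $\W_{hom}\geq\V$.
\end{proof}

\begin{rem}
The condition $p\geq2$ is sharp. A polyconvex function with standard growth of order $p<2$ is convex (see
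\cite{Dac08}), so composites of such phases have convex homogenized integrands. On the other hand, there are
non-convex quasiconvex functions with subquadratic, and even linear, growth \cite{Sv91,Zh92}.
\end{rem}

%=====================================================================
\section{Proof of Theorem \ref{exact}}

\noindent
The stability of the laminate will come from a one-dimensional inequality.

\begin{lem}\label{oned}
Let $\chi$ be the characteristic function of $(-1,1)$. There is $c_0>0$ such that, for all
$\omega\in\R\setminus\{0\}$ and $f\in W^{1,2}((-2,2),\CC)$,
\[
\int_{-2}^2(1-2\chi)|f|^2dx+\frac1{c_0\omega^2}\int_{-2}^2|f'-\omega\chi f|^2dx
\geq c_0\min\{\omega^2,1\}\int_{-2}^2|f|^2dx.
\]
\end{lem}

\begin{proof}
Put $T:=\tanh(2\omega)/(2\omega)\in(0,1)$ and $\gamma:=(1-T)/(1+T)$. For an absolute constant $c_0>0$ we have
\[
\gamma\geq2c_0\min\{\omega^2,1\},\qquad1-\gamma=\frac{2T}{1+T}\leq\min\{1,|\omega|^{-1}\}.
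\]
Let $\psi$ be the Lipschitz solution of
\[
\psi'+2\omega\chi\psi=2\chi-1+\gamma,\qquad\psi(-2)=0.
\]
Then $\psi(-1)=-(1-\gamma)$, and
\[
e^{2\omega}\psi(1)-e^{-2\omega}\psi(-1)=(1+\gamma)\frac{\sinh2\omega}{\omega}=2(1-\gamma)\cosh2\omega.
\]
Hence $\psi(1)=1-\gamma$ and $\psi(2)=0$. The function $\psi$ is monotone on each of the intervals $(-2,-1)$,
$(-1,1)$ and $(1,2)$, so $|\psi|\leq1-\gamma$. With $g:=f'-\omega\chi f$, the identity $\int(\psi|f|^2)'=0$ gives
\[
\int(1-2\chi)|f|^2=\gamma\int|f|^2+2\int\psi\,\mathrm{Re}(g\bar f)
\geq\frac\gamma2\int|f|^2-\frac{2(1-\gamma)^2}{\gamma}\int|g|^2.
\]
Finally, $2(1-\gamma)^2/\gamma\leq1/(c_0\omega^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Write a matrix as $\Lambda=(a,B)$, where $a\in\R^s$ is its first column and $B=(b_2,\ldots,b_d)$. Let $K$ bound the
operator norm of $\g^2\V$, and put $c:=\kappa/2$. The function $\V-\kappa|\cdot|^2$ is convex along rank-one lines,
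so the second derivative of $\V$ in the direction $(a,0)$ is at least $2\kappa|a|^2$. By Young's inequality there is
$\lambda>0$ such that
\[
G(a,B):=\V(a,B)-c|a|^2+\lambda|B|^2\quad\text{is convex.}
\]
Four further positive parameters $\epsilon$, $\delta$, $\mu$, $t$ will be chosen, in this order. They depend only on
$d$, $s$, $\kappa$ and $K$.

\vspace{5pt}
\noindent\textbf{Step 1}. We define the laminate. There are $r:=(d-1)(s-1)$ pairs $\iota=(i,j)$ with
$1\leq i\leq s-1$ and $2\leq j\leq d$. For each of them put
\[
J_i:=e_{i+1}\otimes e_i-e_i\otimes e_{i+1},\qquad L_\iota B:=J_ib_j.
\]
Then $a\cdot L_\iota B$ is, up to sign, a $2\times2$ minor of $(a,B)$, and $\sum_\iota|L_\iota B|^2\geq|B|^2$.

Let $l:=1/(8r)$. Divide $[0,1)$ into $2r$ intervals of length $4l$, called \emph{blocks}, and assign two consecutive
blocks to each $\iota$. This defines a piecewise constant function $\iota=\iota(y_1)$. Let $\sigma=\sigma(y_1)$ be
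$1$ on the middle half of the first block of each pair, $-1$ on the middle half of the second, and $0$ elsewhere.
The sets $P_1,\ldots,P_n$ are the $3r$ level sets of $y\mapsto(\iota(y_1),\sigma(y_1))$. We extend $\iota$ and
$\sigma$ periodically. The primitive $\Sigma(y_1):=\int_0^{y_1}\sigma$ is periodic, satisfies $|\Sigma|\leq1$, and
vanishes wherever $\iota$ jumps.

From now on $\iota=(i,j)$ and $\sigma$ are understood to be evaluated at $y_1$. Define
\begin{gather*}
q_0(y_1,B):=2\lambda\Bigl(\sum_{\iota'}|L_{\iota'}B|^2-r|L_\iota B|^2\Bigr),\qquad
q_1(y_1,B):=(1-2|\sigma|)\,|L_\iota B|^2,\\
\W\bigl(y,(a,B)\bigr):=\V(a+t\sigma L_\iota B,\,B)+q_0(y_1,B)+\mu\,q_1(y_1,B).
\end{gather*}
For fixed $B$, both $q_0$ and $q_1$ have zero mean in $y_1$. Moreover,
\begin{equation}\label{q0}
q_0(y_1,B)-\lambda|B|^2\geq\lambda|B|^2-2\lambda r|L_\iota B|^2.
\end{equation}
We require that
\begin{equation}\label{param}
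\mu\geq2\lambda r,\qquad t\geq1,\qquad ct^2\geq2\mu\max\{1,c_0^{-1}\}.
\end{equation}
Then every phase is polyconvex. Indeed,
\[
\W=G(a+t\sigma L_\iota B,B)+c|a|^2+2ct\sigma\,a\cdot L_\iota B
+\bigl[ct^2\sigma^2|L_\iota B|^2-\lambda|B|^2+q_0+\mu q_1\bigr].
\]
The first two terms are convex and the third is a multiple of a minor. The bracket is a non-negative quadratic
form in $B$, by \eqref{q0} and \eqref{param}. The phases clearly have the regularity stated in (i), and they are
quadratic forms if $\V$ is.

\vspace{5pt}
\noindent\textbf{Step 2}. We reduce (i) to an inequality. Fix $A=(a,B)$. The map $\phi_A:=-t\Sigma L_\iota B$ is
Lipschitz and periodic, and $A+\g\phi_A=(a-t\sigma L_\iota B,B)$. Its mean energy is $\V(A)$, so
$\W_{hom}(A)\leq\V(A)$.

By density, for the opposite inequality it suffices to consider test functions $\phi_A+\phi$, with $\phi$ smooth and
$N\Z^d$-periodic. Write $y=(y_1,y')$ and
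\[
\xi=(\alpha,\beta),\qquad\beta:=\g_{y'}\phi,\qquad\alpha:=\partial_1\phi+t\sigma L_\iota\beta.
\]
Below, all means are taken over a period, and $\|\cdot\|^2:=\fint|\cdot|^2$. The field $\beta$ has zero mean on every
slice $\{y_1=\text{const}\}$. So $\xi$ has zero mean, and the mean energy of $\phi_A+\phi$ is
\[
E=\fint\V(A+\xi)+\fint(q_0+\mu q_1)(y_1,\beta).
\]
We must prove that $E\geq\V(A)$. Expand $\phi=\sum_k\phi_k(y_1)e^{\ii k\cdot y'}$, where
$k=(k_2,\ldots,k_d)\in\frac{2\pi}N\Z^{d-1}$. The Fourier coefficients of $\alpha$ and $\beta$ are
\begin{equation}\label{coeff}
\alpha_k=\phi_k'+\ii t\sigma k_jJ_i\phi_k,\qquad\beta_k=\ii\,\phi_k\otimes k.
\end{equation}
We extend $q_0$ and $q_1$ to complex matrices by the same formulas; \eqref{q0} remains valid.

\vspace{5pt}
\noindent\textbf{Step 3}. We bound $E-\V(A)$ from below by a quadratic form. Fix an even probability density $\rho$
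on $\R^{d-1}$ whose Fourier transform $\hat\rho(k)=\int\rho(x)e^{-\ii k\cdot x}dx$ is supported in the unit ball. Put
$\rho_k:=\hat\rho(tk/\epsilon)\in[-1,1]$, with $\epsilon<\frac12$. Let $\tilde\xi$ be the field with coefficients
$\rho_k(\alpha_k,\beta_k)$. It is the convolution of $\xi$, in the variables $y'$, with a probability density.
Jensen's inequality for $G$ and Parseval's identity give
\begin{equation}\label{jensen}
\fint\V(A+\xi)\geq\fint\V(A+\tilde\xi)+\sum_k(1-\rho_k^2)\bigl(c\|\alpha_k\|^2-\lambda\|\beta_k\|^2\bigr).
\end{equation}

The field $\tilde\xi$ is close to a gradient. To see this, put
\[
\Phi_k(y_1):=\exp(\ii t\Sigma k_jJ_i),\qquad v:=\sum_k\rho_k\,\Phi_k\phi_k\,e^{\ii k\cdot y'}.
\]
Since $\Sigma$ vanishes where $\iota$ jumps, $\Phi_k$ is Lipschitz and periodic, with
$\Phi_k'=\ii t\sigma k_j\Phi_kJ_i$. The sum is finite and $\Phi_{-k}=\overline{\Phi_k}$, so $v$ is a real Lipschitz
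periodic map. By \eqref{coeff}, the coefficients of $\g v$ are $\rho_k(\Phi_k\alpha_k,\Phi_k\beta_k)$. If
$\rho_k\neq0$, then $t|k|\leq\epsilon$, and $\Phi_k-I$ has operator norm at most $e^\epsilon-1\leq2\epsilon$. Hence
\[
\|\g v-\tilde\xi\|\leq2\epsilon\|\tilde\xi\|.
\]
The function $H(X):=\V(A+X)-\V(A)-\g\V(A)\cdot X$ satisfies $|H(X)-H(Y)|\leq K(|X|+|Y|)|X-Y|$. The quasiconvexity of
$\V-\kappa|\cdot|^2$ gives $\fint H(\g v)\geq\kappa\|\g v\|^2$. Since $\tilde\xi$ has zero mean,
\[
\fint\V(A+\tilde\xi)-\V(A)=\fint H(\tilde\xi)\geq\bigl[\kappa(1-2\epsilon)^2-8K\epsilon\bigr]\|\tilde\xi\|^2.
\]
We fix $\epsilon$ so that the bracket is at least $c$. Together with \eqref{jensen}, this yields
$E-\V(A)\geq\sum_kE_k$, where
\[
E_k:=c\|\alpha_k\|^2+m_k\|\beta_k\|^2+\fint(q_0+\mu q_1)(y_1,\beta_k),\qquad
m_k:=c\rho_k^2-\lambda(1-\rho_k^2).
\]

\vspace{5pt}
\noindent\textbf{Step 4}. We prove that $E_k\geq0$ for every $k$. Consider a block with centre $y_0$, and assume
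that $k_j\neq0$ for its index $\iota=(i,j)$. On the complex span of $e_i$ and $e_{i+1}$, the Hermitian matrix
$\ii J_i$ has eigenvalues $\pm1$. Let $\phi^\pm$ and $\alpha^\pm$ be the components of $\phi_k$ and $\alpha_k$ along
corresponding unit eigenvectors. Then
\[
\alpha^\pm=(\phi^\pm)'\pm t\sigma k_j\phi^\pm,\qquad|L_\iota\beta_k|^2=k_j^2\bigl(|\phi^+|^2+|\phi^-|^2\bigr).
\]
The function $f(x):=k_j\phi^\pm(y_0+lx)$ satisfies $f'-\omega\chi f=lk_j\alpha^\pm(y_0+lx)$ on $(-2,2)$, for a real
$\omega$ with $|\omega|=lt|k_j|$. We apply Lemma \ref{oned} for both signs and add. This gives
\[
\int q_1(y_1,\beta_k)+\frac1{c_0t^2}\int|\alpha_k|^2\geq c_0\min\{(ltk_j)^2,1\}\int|L_\iota\beta_k|^2,
\]
with integrals over the block. The inequality is trivial if $k_j=0$. Summing over the blocks and using
\eqref{param}, we get
\begin{equation}\label{Ek}
E_k\geq\frac c2\|\alpha_k\|^2+m_k\|\beta_k\|^2
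+\fint\Bigl[q_0(y_1,\beta_k)+\mu c_0\min\{(ltk_j)^2,1\}\,|L_\iota\beta_k|^2\Bigr].
\end{equation}

Suppose first that $t|k|\leq\delta$. By \eqref{coeff}, and since $t\geq1$,
\[
|\beta_k'|\leq|k|\bigl(|\alpha_k|+t|\beta_k|\bigr)\leq\delta\bigl(|\alpha_k|+|\beta_k|\bigr).
\]
The coefficients of $q_0$ have zero mean, so they have bounded periodic primitives. Integrating by parts,
\[
\Bigl|\fint q_0(y_1,\beta_k)\Bigr|\leq C_1\|\beta_k\|\,\|\beta_k'\|
\leq2C_1\delta\bigl(\|\alpha_k\|^2+\|\beta_k\|^2\bigr),
\]
where $C_1$ depends only on $\lambda$, $d$ and $s$. We fix $\delta$ so small that $2C_1\delta\leq c/2$ and that
$m_k\geq c/2$ whenever $t|k|\leq\delta$. This can be done independently of $\mu$ and $t$, because $\hat\rho$ is
continuous and $\hat\rho(0)=1$. Then \eqref{Ek} gives $E_k\geq0$.

Suppose now that $t|k|>\delta$. From $m_k\geq-\lambda$, \eqref{q0} and \eqref{Ek} we obtain
\[
E_k\geq\fint\Bigl[\lambda|\beta_k|^2+\bigl(\mu c_0\min\{(ltk_j)^2,1\}-2\lambda r\bigr)|L_\iota\beta_k|^2\Bigr].
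\]
On the blocks where $2rk_j^2\leq|k|^2$ we have $2r|L_\iota\beta_k|^2\leq|\beta_k|^2$, so the integrand is
non-negative. On the other blocks $(tk_j)^2>\delta^2/(2r)$, so the integrand is non-negative provided that
\[
\mu c_0\min\{l^2\delta^2/(2r),1\}\geq2\lambda r.
\]
We fix $\mu\geq2\lambda r$ with this property, and finally $t$ as in \eqref{param}. None of the parameters depends
on $A$, $N$ or $\phi$. Hence $E\geq\V(A)$ in all cases, and (i) is proved.

\vspace{5pt}
\noindent\textbf{Step 5}. We prove (ii). The fields $A+\g\phi_A$ with $|A|\leq R$ take values in a bounded set.
Choose $C$ so large that $|\Lambda|^p-C\leq\W(y,\Lambda)$ for all $\Lambda$ in this set and all $y$, and put
\[
\widetilde\W(y,\Lambda):=\max\{\W(y,\Lambda),\,|\Lambda|^p-C\}.
\]
The new phases are polyconvex. They have standard growth of order $p$, because $\W$ grows at most quadratically.
From $\widetilde\W\geq\W$ we get $\widetilde\W_{hom}\geq\V$. For $|A|\leq R$, the test function $\phi_A$ gives
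$\widetilde\W_{hom}(A)\leq\V(A)$.
\end{proof}

\begin{rem}
Theorem \ref{exact} applies to non-polyconvex functions in all dimensions $d,s\geq2$. Take a non-convex quasiconvex
function with linear growth \cite{Zh92}. It is globally Lipschitz and is not polyconvex. Mollifying it and adding
$\kappa|\cdot|^2$ gives a function that satisfies the hypotheses. This function is not polyconvex when $\kappa$ and
the mollification radius are small, because polyconvexity passes to finite pointwise limits. The theorem also covers
every quadratic form that satisfies the strict Legendre--Hadamard condition.
\end{rem}

\begin{rem}
The phases in Theorem \ref{exact}(i) need not be coercive, and the growth constants in Theorems \ref{density} and
\ref{exact}(ii) depend on the data. We do not know whether every quasiconvex function with standard growth of order
$p\geq2$, with no further regularity, coincides on all of $\M$ with the homogenized integrand of polyconvex phases
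with standard growth. Frame indifference is not imposed anywhere in this paper.
\end{rem}

%=====================================================================
\end{document}
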